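\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\tu}{\tilde u}
\newcommand{\tb}{\tilde b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Instability for the Braginskii MHD equations]{Nonlinear instability of a
background magnetic field for the incompressible MHD equations with Braginskii
viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a hot magnetized plasma, viscosity acts almost exclusively along the magnetic
field lines. The standard model for this effect is the magnetohydrodynamic (MHD)
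system with Braginskii viscosity. A uniform field minimizes the energy of this
system and is linearly stable in every Sobolev space. This paper proves that it is
nevertheless nonlinearly unstable, in both $\R^2$ and $\R^3$ and for every positive
viscosity. There are smooth Alfv\'en wave packets, supported in a fixed slab and
arbitrarily small in any $H^N$, whose $H^8$-norm becomes arbitrarily large. Without
viscosity the same packets travel with no change of shape. In addition, the
Alfv\'en waves that generate bounded global solutions form a meagre set, and the
growth persists under small isotropic viscosity and resistivity. In three
dimensions the growth is caused by the bound state of a planar Schr\"odinger
operator with a weak attractive potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlinear stability of a uniform magnetic field in
a plasma whose viscosity acts only along the field lines. We first recall what is
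known for simpler forms of dissipation. Throughout, $d\in\{2,3\}$,
$x=(x_h,x_d)\in\R^{d-1}\times\R$, and $e$ is the unit vector in the
$x_d$-direction.

The classical incompressible MHD equations
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\na u+\na p=B\cdot\na B+\kappa_1\Delta u,\\
\p_tB+u\cdot\na B=B\cdot\na u+\kappa_2\Delta B,\\
\dv u=\dv B=0
\end{cases}
\end{equation}
have the steady state $(u,B)=(0,e)$. For $\kappa_1=\kappa_2=0$, Bardos, Sulem and
Sulem \cite{BSS} proved that it is stable under small localized perturbations. He,
Xu and Yu \cite{HXY} and Cai and Lei \cite{CL} obtained stability uniformly in
$\kappa_1=\kappa_2\ge0$. Wei and Zhang \cite{WZ1,WZ2} allowed slightly different
coefficients, and showed that it is enough for the data to be localized in the
direction of $e$. Stability is also known for many systems with partial
dissipation. We mention the non-resistive system \cite{AZ}, the system of Lin, Wu
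and Zhu \cite{LWZ} with viscosity in one direction and magnetic diffusion in two,
and the compressible system of Gao, Hu, Peng and Wu \cite{GHPW}. In all these works
the directions of dissipation are fixed in space.

In a strongly magnetized plasma the direction of dissipation is selected by the
field itself. Keeping the dominant part of Braginskii's stress tensor \cite{Br}
leads to
\begin{equation}\label{brag}
\begin{cases}
\p_tu+u\cdot\na u+\na p=B\cdot\na B+\nu\dv(\sigma M),\qquad x\in\R^d,\ t>0,\\
\p_tB+u\cdot\na B=B\cdot\na u,\\
\dv u=\dv B=0,
\end{cases}
\end{equation}
where $\nu>0$ and
\[
M=\frac{B\otimes B}{|B|^2},\qquad \sigma=M:\na u .
\]
This stress is widely used for the solar corona and for the gas in galaxy clusters.
Its nonlinear effect on Alfv\'en waves has been studied by formal expansions and by
simulation. Nocera, Priest and Hollweg \cite{NPH} and Russell \cite{Ru} computed
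nonlinear damping rates. Squire, Schekochihin and Quataert \cite{SSQ} found that
plane waves above a critical amplitude reach the firehose threshold
$\nu\sigma=-|B|^2$ and bend the field lines into zigzags. To our knowledge, it has
not been decided whether the stability theory for \eqref{mhd} extends to
\eqref{brag}.

There is good reason to expect that it does. Writing $B=e+b$, we have
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|(u,b)\|_{L^2}^2+\nu\|\sigma\|_{L^2}^2=0,
\end{equation}
and no Sobolev norm increases under the linearized system
\[
\p_tu+\na p=\p_db+\nu\,\p_d^2u_d\,e,\qquad \p_tb=\p_du .
\]
Our main result shows that the answer is negative.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $\nu>0$. For every integer $N\ge8$ and all $\delta,K>0$ there
are a divergence-free field $b_0\in C_c^\infty(\R^d)$ and a time $t_*<\infty$ with
the following properties. The field $b_0$ is supported in $\{|x_d|\le1\}$ and
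\[
\|b_0\|_{H^N}\le\delta .
\]
The solution of \eqref{brag} with $u(0)=b(0)=b_0$ is smooth on $[0,t_*]$ and
satisfies
\[
\sup_{0\le t\le t_*}\|(u,b)(t)\|_{W^{1,\infty}}\le\delta,\qquad
\|(u,b)(t_*)\|_{H^8}\ge K .
\]
When $d=3$, the field $b_0$ can be taken axisymmetric and purely azimuthal.
\end{theorem}

The instability is generic, and it is not an artifact of discarding the small
transport coefficients. We call a solution \emph{$K$-bounded} on a time interval
$I$ if $(u,b)$ is Lipschitz from $I$ to $H^6$ and
\[
\|(u,b)(t)\|_{H^8}\le K,\qquad |B(t,x)|\ge 1/K\qquad\text{for all }t\in I,\ x\in\R^d .
\]
Let $\mathcal X^N$ be the Banach space of divergence-free fields in $H^N(\R^d)$
supported in $\{|x_d|\le1\}$.

\begin{theorem}\label{generic}
Let $d\in\{2,3\}$, $\nu>0$ and $N\ge8$, and consider data $u(0)=b(0)=b_0$.
\begin{enumerate}
\item The set of $b_0\in\mathcal X^N$ for which \eqref{brag} has a solution on
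$[0,\infty)$ that is $K$-bounded for some $K$ is meagre in $\mathcal X^N$.
\item For all $\delta,K>0$ there are $b_0\in\mathcal X^N\cap C_c^\infty$ with
$\|b_0\|_{H^N}\le\delta$, a time $t_*<\infty$ and $\kappa_0>0$ such that the
following holds. If $\kappa_1\Delta u$ and $\kappa_2\Delta B$ are added to
\eqref{brag} as in \eqref{mhd}, with $0\le\kappa_1,\kappa_2\le\kappa_0$, then there
is no $K$-bounded solution on $[0,t_*]$.
\end{enumerate}
\end{theorem}

Let us compare these theorems with the results quoted above. Our data are pure
Alfv\'en waves, localized along the field. For \eqref{mhd} with
$\kappa_1=\kappa_2=\kappa\ge0$ they generate the explicit solution
$u=b=(e^{\kappa t\Delta}b_0)(x+te)$, none of whose Sobolev norms increases. The
growth is therefore caused by the Braginskii viscosity. In contrast to the
phenomenon in \cite{SSQ}, it has no amplitude threshold, and it occurs while
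$\nu\sigma$ is as small as we please. Two limitations should be noted. Our packets
are wide in the directions transverse to $e$, so the theorems say nothing about
data that are small in a norm with weights in $x_h$. We also do not decide whether
singularities form in finite time.

We now describe the proof. Replacing $(u,B)(t,x)$ by $(u,B)(\nu t/2,\nu x/2)$
changes the norms by constant factors, so from now on
\[
\nu=2,
\]
and the slab is $\{|x_d|\le\ell\}$ for some fixed $\ell>0$. Set $n=d-1$. We look
for a wave of the form
\[
u_h\approx b_h\approx-\ep W(T,y,s),\qquad T=\ep^2t,\quad y=\ep x_h\in\R^n,\quad s=x_d+t .
\]
The wave coupling transfers the viscous force to the magnetic field, and the
profile $W$, with values in $\R^n$, obeys the reduced system
\begin{equation}\label{red}
\p_TW=\na_y\tau+\p_s(\tau W),\qquad \tau=\dv_yW+W\cdot\p_sW .
\end{equation}
Fix an even function $h\in C_c^\infty(-\ell,\ell)$ with $h''(0)=1$. We take
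\begin{equation}\label{data}
\begin{gathered}
\Psi_0(y,s)=a_0(y)h(s),\qquad W(0)=\p_s\Psi_0,\\
b_0^\ep(x)=\big(-\ep\,\p_s\Psi_0,\ \ep^2\dv_y\Psi_0\big)(\ep x_h,x_d),
\end{gathered}
\end{equation}
where, with polar coordinates $(r,\theta)$ for $y$ when $d=3$,
\begin{equation}\label{a0}
\begin{cases}
a_0=\beta(r)e_\theta,\quad 0\not\equiv\beta\in C_c^\infty(1,2),&\text{if }d=3,\\
0\le a_0\in C_c^\infty(\R),\quad \int a_0(y)\sech y\,dy\ge2\pi,&\text{if }d=2 .
\end{cases}
\end{equation}
The field $b_0^\ep$ is divergence-free, and it is azimuthal when $d=3$.

The proof rests on two facts. The first is that $W$ grows. If $[0,T^*)$ is its
maximal interval of existence, then
\begin{equation}\label{growth}
\sup_{T<T^*}\|W(T)\|_{L^2_yH^7_s}>\eta\quad(d=3),\qquad
\sup_{T<T^*}\|W(T)\|_{L^2_yH^7_s}=\infty\quad(d=2),
\end{equation}
where $\eta>0$ is an absolute constant, independent of $\beta$. The reason is that
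$\p_sW$ solves a closed system on the nodal plane $s=0$. When $d=3$, this system is
driven by the operator $\Delta_y+4\beta^2$ on $\R^2$, which has a positive
eigenvalue however small $\beta$ is (compare Simon \cite{Si}).

The second fact is that \eqref{red} describes \eqref{brag} on the time scale
$\ep^{-2}$. If $T_0<T^*$, $K$ is fixed, and $(u^\ep,b^\ep)$ are $K$-bounded
solutions on $[0,T_0\ep^{-2}]$ with $u^\ep(0)=b^\ep(0)=b_0^\ep$, then
\begin{equation}\label{limit}
\liminf_{\ep\to0}\ \ep^{(d-3)/2}\|b^\ep(T_0\ep^{-2})\|_{H^8}\ge\|W(T_0)\|_{L^2_yH^8_s}.
\end{equation}
The wave has gradient of size $\ep$, so a direct energy estimate for the error only
reaches times of order $\ep^{-1}$. We add two terms to the energy. One is a ghost
weight term. This device is due to Alinhac \cite{Al} and was used for MHD in
\cite{CL}. It is not compatible with the degenerate viscosity unless the parallel
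component of the magnetic field is also dissipated. The other term supplies that
dissipation. It is an inner product of the velocity with a derivative of the
magnetic field along the background field, as in \cite[Lemma 3.3]{LWZ} and in the
compensating functions of Shizuta and Kawashima \cite{SK}. Both terms would lose a
derivative here. We avoid the loss by smoothing along the true field lines with
$(1+B\cdot\na)^{-1}$, which commutes exactly with the material derivative.

The paper has four more sections. Section \ref{sec2} deduces the theorems from
\eqref{growth} and \eqref{limit} and collects some tools. Section \ref{sec3} proves
\eqref{growth}. Section \ref{sec4} constructs an approximate solution, and Section
\ref{sec5} estimates the error and proves \eqref{limit}.

\section{Proofs of Theorems \ref{main} and \ref{generic} and basic tools}\label{sec2}

This section has two parts. The first proves the theorems, taking \eqref{growth}
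and \eqref{limit} for granted. The second contains the compactness and local
existence lemmas used in the first, together with three commutator estimates. We
use the norm $\|f\|_{H^m}^2=\sum_{|\alpha|\le m}\|\p^\alpha f\|_{L^2}^2$ and write
$H^\infty=\bigcap_mH^m$.

\begin{proposition}\label{core}
For all $N\ge8$ and $\delta,K>0$ there is $b_0\in\mathcal X^N\cap C_c^\infty$ with
$\|b_0\|_{H^N}\le\delta$ such that \eqref{brag} has no $K$-bounded solution on
$[0,\infty)$ with $u(0)=b(0)=b_0$. When $d=3$, $b_0$ can be taken axisymmetric and
azimuthal.
\end{proposition}

\begin{proof}
For $0<\ep\le1$, the definition \eqref{data} gives
\begin{equation}\label{size}
\|b_0^\ep\|_{H^N}\le C\ep^{(3-d)/2}\|\Psi_0\|_{H^{N+1}} .
\end{equation}

Let $d=3$. Choose $\beta$ so small that the right side of \eqref{size} is at most
$\delta$. Suppose that every $b_0^\ep$ generates a global $K$-bounded solution.
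Then \eqref{limit} gives $\|W(T)\|_{L^2_yH^8_s}\le K$ for all $T<T^*$. By Lemma
\ref{redlocal} below, $\|W(T)\|_{L^2}$ does not increase. Interpolation in $s$
yields
\[
\|W(T)\|_{L^2_yH^7_s}\le C\|W(0)\|_{L^2}^{1/8}K^{7/8}.
\]
This contradicts \eqref{growth} if $\beta$ was chosen small enough.

Let $d=2$ and suppose that the proposition fails. We place many packets far apart,
in the spirit of \cite{BL}. Fix $a_0$, so that
$\|b_0^\ep\|_{H^N}^2\le C_0\ep$, and let $J=\lfloor\delta^2/(C_0\ep)\rfloor$. For
large $L$ the field $\sum_{j=1}^Jb_0^\ep(\cdot-jLe_1)$ has $H^N$-norm at most
$\delta$, so it generates a global $K$-bounded solution. Translate this solution by
$jLe_1$ and let $L\to\infty$. Lemma \ref{compact} gives global $K$-bounded
solutions $(u^j,b^j)$, $1\le j\le J$, each with datum $b_0^\ep$. Weak lower
semicontinuity on $J$ disjoint balls of arbitrary radius shows that
\[
\sum_{j=1}^J\|(u^j,b^j)(t)\|_{H^8}^2\le K^2\qquad\text{for every }t .
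\]
Given $T_0<T^*$ and small $\ep$, one of these solutions therefore satisfies
\[
\|b^j(T_0\ep^{-2})\|_{H^8}^2\le K^2/J\le2C_0K^2\delta^{-2}\ep .
\]
By \eqref{limit}, $\|W(T_0)\|_{L^2_yH^8_s}^2\le2C_0K^2\delta^{-2}$ for every
$T_0<T^*$. This contradicts \eqref{growth}.
\end{proof}

We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{W^{1,\infty}}\le C\|f\|_{L^2}^{(14-d)/16}\|f\|_{H^8}^{(d+2)/16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $K\ge2$ and that $\delta\le c_0$, the constant in Lemma
\ref{local}. Take $b_0$ from Proposition \ref{core}, with $\delta$ replaced by a
number $\delta'\le\delta$. If $\delta'$ is small enough, \eqref{energy} and
\eqref{GN} show that $\|(u,b)\|_{W^{1,\infty}}\le\delta$ as long as
$\|(u,b)\|_{H^8}\le K$. If the $H^8$-norm never reached $K$, Lemma \ref{local}
would extend the smooth solution to a $K$-bounded solution on $[0,\infty)$.
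Proposition \ref{core} excludes this. We let $t_*$ be the first time at which the
norm equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
(1) Let $\mathcal F_K\subset\mathcal X^N$ be the set of data that generate a global
$K$-bounded solution. It is invariant under translations in $x_h$ and, by Lemma
\ref{compact}, weakly sequentially closed. Suppose that it contains the closed ball
of radius $\delta$ about some $b_*$, and take $b_0$ from Proposition \ref{core}.
Then $b_*+b_0(\cdot-Le_1)\in\mathcal F_K$, and hence
$b_*(\cdot+Le_1)+b_0\in\mathcal F_K$. Letting $L\to\infty$ gives
$b_0\in\mathcal F_K$, a contradiction. Thus $\mathcal F_K$ is nowhere dense, and
$\bigcup_{K\in\mathbb N}\mathcal F_K$ is meagre. (See \cite{DE} for category
arguments of this kind for the Euler equations.)

(2) Take $b_0$ from Proposition \ref{core}. If the assertion failed, then for each
$j\in\mathbb N$ there would be a $K$-bounded solution on $[0,j]$ with
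$\kappa_1,\kappa_2\le1/j$. Lemma \ref{compact} would then produce a global
$K$-bounded solution of \eqref{brag} with datum $b_0$.
\end{proof}

We turn to the tools.

\begin{lemma}\label{compact}
Let $(u^j,b^j)$ be $K$-bounded solutions on $[0,t_j]$ of \eqref{brag} with the
added terms $\kappa_1^j\Delta u$ and $\kappa_2^j\Delta B$, where $t_j\to\infty$ and
$0\le\kappa_1^j,\kappa_2^j\to0$. Then a subsequence converges, weakly in $H^8$ at
each $t\ge0$, to a $K$-bounded solution of \eqref{brag} on $[0,\infty)$.
\end{lemma}

\begin{proof}
The equations bound $\p_t(u^j,b^j)$ in $L^\infty_tH^6$. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly in $(t,x)$, together with its
space derivatives of order at most two. The nonlinear terms are bounded in $L^2$
and converge locally uniformly, so they converge weakly in $L^2$. Hence so do their
Leray projections. The bounds pass to the limit.
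\end{proof}

We write $\PP$ for the Leray projection and $\QQ=I-\PP$. We need the standard
commutator estimate
\begin{equation}\label{moser}
\|[\p^\alpha,f]\p_ig\|_{L^2}\le C\big(\|\na f\|_{L^\infty}\|g\|_{H^m}
+\|\na f\|_{H^{m-1}}\|\na g\|_{L^\infty}\big),\qquad|\alpha|\le m,
\end{equation}
and Calder\'on's commutator estimate \cite{Ca}
\begin{equation}\label{calderon}
\|[\QQ,f]\p_ig\|_{L^2}\le C\|\na f\|_{L^\infty}\|g\|_{L^2}.
\end{equation}
For functions of one variable $s$, let $|\cdot|_j$ and $(\cdot,\cdot)_j$ be the
norm and inner product of $H^j(\R)$. For $j\ge1$ this space is an algebra, and
\begin{equation}\label{oned}
\big|(\p_s(fg_1),g_2)_j+(\p_s(fg_2),g_1)_j\big|\le C|f|_{j+1}|g_1|_j|g_2|_j .
\end{equation}
Indeed, the terms in which no derivative falls on $f$ add up to
$-\sum_{i\le j}\int f'\,\p_s^ig_1\,\p_s^ig_2\,ds$. The remaining terms are bounded
by means of $H^1(\R)\subset L^\infty(\R)$.

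The following notation is used in the next lemma and in Sections \ref{sec4} and
\ref{sec5}:
\[
\p_B=B\cdot\na,\qquad V=\frac{B}{|B|^2},\qquad R=\frac{\p V}{\p B}=\frac{I-2M}{|B|^2}.
\]
The matrix $R$ is symmetric, and
\begin{equation}\label{force}
\sigma=V\cdot\p_Bu,\qquad \dv(\sigma M)=\p_B(\sigma V)=M\na\sigma+\sigma R\,\p_Bb .
\end{equation}

\begin{lemma}\label{local}
There is $c_0\in(0,\frac14)$ such that divergence-free data $(u_0,b_0)\in H^\infty$
with $\|(u_0,b_0)\|_{W^{1,\infty}}\le c_0$ generate a unique solution
$(u,b)\in C([0,t_0];H^\infty)$ of \eqref{brag}. The time $t_0>0$ depends only on an
upper bound for $\|(u_0,b_0)\|_{H^8}$.
\end{lemma}

\begin{proof}
Add $\kappa\Delta u$ and $\kappa\Delta B$ with $0<\kappa\le1$, and let $z=(u,b)$.
Choose $c_0$ so that $|\sigma R|\le\frac14$ when $\|z\|_{W^{1,\infty}}\le2c_0$. We
work under this bound. Let $|\alpha|\le m$ with $m\ge8$. The constants below depend
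only on $m$ and $\|z\|_{H^8}$. By \eqref{moser} and \eqref{force}, the following
hold in $L^2$:
\begin{align*}
\p^\alpha\sigma&=M:\na\p^\alpha u+O(\|z\|_{H^m}),\\
\p^\alpha\dv(\sigma M)&=M\na\p^\alpha\sigma+\sigma R\,\p_B\p^\alpha b
+O(\|\sigma\|_{H^m}+\|z\|_{H^m}),\\
(\p_t+u\cdot\na)\p^\alpha b&=\p_B\p^\alpha u+\kappa\Delta\p^\alpha b+O(\|z\|_{H^m}).
\end{align*}
Integration by parts then gives
\begin{align*}
&\frac12\frac d{dt}\|\p^\alpha z\|_{L^2}^2+2\|\p^\alpha\sigma\|_{L^2}^2
+\kappa\|\na\p^\alpha z\|_{L^2}^2\\
&\qquad\le-2\int\sigma R\,\p^\alpha b\cdot\p_B\p^\alpha u\,dx
+C(\|\sigma\|_{H^m}+\|z\|_{H^m})\|z\|_{H^m}.
\end{align*}
For fixed $\kappa$ the integral can be absorbed by the left side. The Friedrichs
method therefore gives a smooth solution, which continues while $\|z\|_{H^8}$ is
bounded and $\|z\|_{W^{1,\infty}}<2c_0$.

To obtain a bound independent of $\kappa$, we replace $\p_B\p^\alpha u$ using the
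third relation above. Since $R$ is symmetric and
$\|\p_tz\|_{W^{1,\infty}}\le C$, the integral term is at most
\[
-\frac d{dt}\int\sigma R\,\p^\alpha b\cdot\p^\alpha b\,dx
+\kappa\|\na\p^\alpha b\|_{L^2}^2+C\|z\|_{H^m}^2 .
\]
Consequently
\[
\frac d{dt}\sum_{|\alpha|\le m}\int\Big(\frac12|\p^\alpha z|^2
+\sigma R\,\p^\alpha b\cdot\p^\alpha b\Big)dx\le C\|z\|_{H^m}^2,
\]
and the sum is comparable to $\|z\|_{H^m}^2$. The case $m=8$ and the bound on
$\p_tz$ determine $t_0$. The cases $m>8$ give uniform bounds on $[0,t_0]$, and we
let $\kappa\to0$. Uniqueness follows from the same estimate at the $L^2$ level for
the difference of two solutions. This is the computation in Lemma \ref{lemA} below,
with no residual terms and with constants in place of the powers of $\ep$.
\end{proof}

\section{Growth for the reduced system}\label{sec3}

The goal of this section is \eqref{growth}. Here $\na$, $\dv$ and $\Delta$ act in
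$y$, and $D=(\na,\p_s)$. The norms $|f|_j$ are taken in $s$, so they are functions
of $(T,y)$. We write $\|\cdot\|$ for the norm of $L^2(\R^n_y)$.

\begin{proposition}\label{propgrowth}
There is an absolute constant $\eta>0$ such that the maximal solution
$W\in C([0,T^*);H^\infty)$ of \eqref{red} with data \eqref{data}, \eqref{a0}
satisfies \eqref{growth}.
\end{proposition}

We split the proof into three lemmas. The first constructs $W$. The second shows
that $W$ is global if \eqref{growth} fails. The third shows that a global solution
cannot remain bounded.

\begin{lemma}\label{redlocal}
Every datum in $H^\infty$ generates a unique maximal solution
$W\in C([0,T^*);H^\infty)$ of \eqref{red}, and $\|W(T)\|_{L^2}$ does not increase.
If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\big(\|DW\|_{L^\infty}^2+\|D\tau\|_{L^\infty}\big)\,dT=\infty .
\end{equation}
\end{lemma}

\begin{proof}
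Let $\p^\alpha$ be any derivative in $(y,s)$. We use $\dv W=\tau-W\cdot W_s$ and
integrate by parts in $s$ to obtain
\begin{align}
&\int\Big(\frac12\p_T|\p^\alpha W|^2+|\p^\alpha\tau|^2
-\dv(\p^\alpha\tau\,\p^\alpha W)\Big)ds
=\int\p^\alpha\tau\,[\p^\alpha,W]\cdot W_s\,ds\notag\\
&\qquad+\int\Big([\p^\alpha,W]\tau_s+[\p^\alpha,\tau]W_s-\p^\alpha\tau\,W_s
-\frac12\tau_s\,\p^\alpha W\Big)\cdot\p^\alpha W\,ds .\label{ident}
\end{align}
The right side vanishes for $\alpha=0$. Integrating in $y$ and using \eqref{moser},
we find
\[
\frac d{dT}\|W\|_{H^m}^2+\|\tau\|_{H^m}^2
\le C_m\big(\|DW\|_{L^\infty}^2+\|D\tau\|_{L^\infty}\big)\|W\|_{H^m}^2 .
\]
The factor in parentheses is controlled by $\|W\|_{H^4}$. The same bound holds for
the strongly parabolic system obtained by adding $\kappa(\Delta+\p_s^2)W$. Letting
$\kappa\to0$ gives existence and \eqref{crit}. For two solutions, the differences
$\tilde W$ and $\tilde\tau$ satisfy
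\[
\frac12\frac d{dT}\|\tilde W\|_{L^2}^2+\|\tilde\tau\|_{L^2}^2
=\iint\Big(\tilde\tau\,\tilde W\cdot\p_sW_2+\frac12\p_s\tau_2\,|\tilde W|^2\Big)\,dy\,ds,
\]
which gives uniqueness.
\end{proof}

From now on the data are those of \eqref{data} and \eqref{a0}. By uniqueness, $W$
and $\tau$ are odd in $s$. When $d=3$ we also have $W=ve_r+we_\theta$, where $v$,
$w$ and $\tau$ do not depend on $\theta$, and
\begin{equation}\label{polar}
\p_Tw=\p_s(\tau w),\qquad \p_r(rv)=r(\tau-W\cdot W_s).
\end{equation}
In particular, $w$ vanishes for $r\le1$.

\begin{lemma}\label{continue}
Let $m_0=\sup_{T<T^*}\|\,|W|_7\|$. There is an absolute constant $\eta>0$ such that
$T^*=\infty$ if $d=3$ and $m_0\le\eta$, or if $d=2$ and $m_0<\infty$.
\end{lemma}

\begin{proof}
Suppose that $T^*<\infty$. All norms in $T$ are taken over $(0,T^*)$. We treat
$d=3$ and list the changes for $d=2$ at the end.

\smallskip
\emph{Step 1. A bound near the axis.} Let $\chi(r)$ be smooth and nonincreasing,
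with $\chi=1$ for $r\le\frac12$ and $\chi=0$ for $r\ge1$. Let $2\le j\le7$. For
$r\le1$ we have $W=ve_r$. Since $|(vv_s,v)_j|\le C|v|_j^3$, \eqref{polar} gives
\[
\p_r(r|v|_j)\le r\big(|\tau|_j+C|v|_j^2\big).
\]
We integrate from $0$ to $r$, and use the monotonicity of $\chi$ and the
Cauchy--Schwarz inequality:
\[
\|\chi|W|_j\|_{L^\infty}\le\|\chi|\tau|_j\|+C\|\chi|W|_j^2\|
\le\|\chi|\tau|_j\|+C\eta\|\chi|W|_j\|_{L^\infty}.
\]
For small $\eta$ it follows that
\begin{equation}\label{axis}
\|\chi|W|_j\|_{L^\infty}\le2\|\chi|\tau|_j\|,\qquad 2\le j\le7 .
\end{equation}
Summing \eqref{ident} over $\p^\alpha=\p_s^i$, $i\le7$, gives
\[
\frac12\p_T|W|_7^2+|\tau|_7^2\le\dv(\tau,W)_7+C|\tau|_7|W|_7^2 .
\]
Multiply by $\chi^2$, integrate, and use \eqref{axis}. With $X=\|\chi|\tau|_7\|$,
we get
\[
\frac12\frac d{dT}\|\chi|W|_7\|^2+X^2\le C\eta X+C\eta X^2 .
\]
We fix $\eta$ so that $C\eta\le\frac12$. Then $X\in L^2_T$, and \eqref{axis} yields
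\begin{equation}\label{step1}
|W|_7\in L^2_TL^\infty(r\le\tfrac12).
\end{equation}

\smallskip
\emph{Step 2. A bound for $\tau$.} Let $Y=\p_TW=\na\tau+\p_s(\tau W)$ and
$g=|\tau|_6$. Then
\begin{equation}\label{taueq}
\p_T\tau=\dv Y+\p_s(W\cdot Y).
\end{equation}
By \eqref{oned},
\begin{align*}
\frac12\frac d{dT}\|g\|^2+\|\,|Y|_6\|^2
&=\int\big((\p_s(\tau W),Y)_6+(\p_s(W\cdot Y),\tau)_6\big)\,dy\\
&\le C\int|W|_7\,|Y|_6\,g\,dy .
\end{align*}
We also have $g\na g=(Y,\tau)_6-(\p_s(\tau W),\tau)_6$. Another use of \eqref{oned}
and the definition of $Y$ give
\[
|\na g|+|\na\tau|_5\le C\big(|Y|_6+|W|_7\,g\big).
\]
Therefore, for some $c>0$,
\begin{align*}
\frac d{dT}\|g\|^2+c\big(\|\na g\|^2+\|\,|\na\tau|_5\|^2\big)
&\le C\int|W|_7^2\,g^2\,dy\\
&\le C\|g\|^2\sup_{r\le1/2}|W|_7^2+Cm_0^2\sup_{r\ge1/2}g^2 .
\end{align*}
Since $g$ is radial, $\sup_{r\ge1/2}g^2\le C\|g\|\,\|\na g\|$. By \eqref{step1} and
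Gronwall's inequality,
\begin{equation}\label{step2}
g\in L^\infty_TL^2_y\cap L^2_TH^1_y\subset L^4_{T,y},\quad
g\in L^4_TL^\infty(r\ge\tfrac12),\quad |\na\tau|_5\in L^2_{T,y}.
\end{equation}

\smallskip
\emph{Step 3. $|W|_5$ is bounded.} By \eqref{polar} and \eqref{oned},
$\p_T|w|_5\le Cg|w|_5$. As $w$ is supported in $r\ge1$, \eqref{step2} shows that
$|w|_5$ is bounded. For $r\le\frac12$, $|v|_5$ is bounded by \eqref{axis} and
\eqref{step2}. For $r\ge\frac12$, integration of \eqref{polar} gives
$|v|_5\le\|g\|+Cm_0^2/r$.

\smallskip
\emph{Step 4. Derivatives in $y$.} Equation \eqref{taueq} can be written as
\[
\p_T\tau-\Delta\tau=H:=\p_s\big(\tau^2+2W\cdot\na\tau+|W|^2\tau_s\big).
\]
By Step 3,
\[
|H|_j\le C\big(|\tau|_{j+1}^2+|\na\tau|_{j+1}+|\tau|_{j+2}\big),\qquad j=3,4 .
\]
Thus $|H|_4\in L^2_{T,y}$ by \eqref{step2}. The energy estimate for the heat
equation gives $\tau\in L^\infty_TH^1_yH^4_s\cap L^2_TH^2_yH^4_s$. Hence
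$|\tau|_4\in L^\infty_TL^8_y$ and $|\na\tau|_4\in L^4_{T,y}$, so that
$|H|_3\in L^4_{T,y}$. The $L^{4/3}(\R^n)$-norms of the heat kernel and of its
gradient are locally integrable in time. Duhamel's formula therefore gives
\[
|\tau|_3+|\na\tau|_3\in L^4_TL^\infty_y .
\]
The second equation in \eqref{polar} bounds $v/r$ and $v_r$ by
$C\|\tau-W\cdot W_s\|_{L^\infty}$. The first gives
\[
\p_T|w_r|_1\le C\big(|\tau|_2|w_r|_1+|\tau_r|_2|w|_2\big),
\]
so $w_r$ is bounded. We conclude that $DW$ and $D\tau$ belong to $L^4_TL^\infty$.
This contradicts \eqref{crit}.

\smallskip
When $d=2$, Step 1 is not needed. In Step 2 the inequality
$\sup g^2\le2\|g\|\,\|\p_yg\|$ holds on the whole line. In Step 3, the function
$|\p_yW|_5\le g+C|W|_6^2$ is bounded in $L^2_y+L^1_y$ and $|W|_5$ is bounded in
$L^2_y$, so $|W|_5$ is bounded. In Step 4 we use $\p_yW=\tau-WW_s$.
\end{proof}

\begin{lemma}\label{nodal}
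It is impossible that $T^*=\infty$ and $\sup_{T}\|\,|W|_2\|<\infty$.
\end{lemma}

\begin{proof}
Suppose that both hold. Let $a=\p_sW|_{s=0}$ and $q=\p_s\tau|_{s=0}$. Then $\|a\|$
is bounded. Since $W$ and $\tau$ vanish at $s=0$, differentiating \eqref{red} gives
the closed system
\begin{equation}\label{trace}
\p_Ta=\na q+2qa,\qquad q=\dv a+|a|^2,\qquad a(0)=a_0 .
\end{equation}

Let $d=2$. Then $\p_Ta=a_{yy}+2(a^2)_y+2a^3$, and $a\ge0$ by the maximum principle.
We use Kaplan's method \cite{Ka}. The function $\varphi=\pi^{-1}\sech y$ has
integral one and satisfies $|\varphi'|,|\varphi''|\le\varphi$. Since
$a^3-2a^2-a\ge-3$ for $a\ge0$, the quantity $f=\int a\varphi\,dy$ obeys
\[
f'\ge\int(2a^3-2a^2-a)\varphi\,dy\ge f^3-3,\qquad f(0)\ge2 .
\]
Hence $f$ blows up in finite time, a contradiction.

Let $d=3$. By \eqref{trace},
\[
\p_Tq=\dv(\na q+2qa)+2a\cdot(\na q+2qa),\qquad q(0)=\beta^2 .
\]
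This is a linear parabolic equation for $q$, with coefficients that are bounded on
bounded time intervals. The strong maximum principle gives $q>0$ for $T>0$. Write
$a=a^re_r+a^\theta e_\theta$. Then $\p_Ta^\theta=2qa^\theta$, so
$|a^\theta|\ge|\beta|$. In terms of the radial field $Z=\na q+2qa^re_r$,
\[
\p_Tq=\dv Z+2a^re_r\cdot Z+4(a^\theta)^2q .
\]
For a compactly supported Lipschitz function $\varphi$ and $T>0$, it follows that
\begin{align}
\frac d{dT}\int\varphi^2\log q\,dy
&=\int\Big(\frac{\varphi^2|Z|^2}{q^2}-\frac{2\varphi\na\varphi\cdot Z}{q}
+4(a^\theta)^2\varphi^2\Big)dy\notag\\
&\ge\int\big(4\beta^2\varphi^2-|\na\varphi|^2\big)\,dy .\label{log}
\end{align}
Take $\varphi=1$ for $r\le2$, $\varphi=\log(L/r)/\log(L/2)$ for $2\le r\le L$, and
$\varphi=0$ for $r\ge L$. The last integral equals $4\|\beta\|^2-2\pi/\log(L/2)$,
which is positive for large $L$. Thus $\int\varphi^2\log q\,dy\to\infty$ as
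$T\to\infty$. On the other hand,
\[
\int\varphi^2\log q\,dy\le\int\varphi^2q\,dy
=\int\big(\varphi^2|a|^2-2\varphi\na\varphi\cdot a\big)\,dy
\]
is bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgrowth}]
If \eqref{growth} fails, then $T^*=\infty$ by Lemma \ref{continue}, and
$\|\,|W|_2\|$ is bounded. Lemma \ref{nodal} rules this out.
\end{proof}

\section{Estimate for the approximate solution}\label{sec4}

This section builds an approximate solution of \eqref{brag} from $W$. We work in
the frame of the wave. If $(u,B)$ solves \eqref{brag}, then so does
\begin{equation}\label{frame}
\big(e+u(t,x-te),\ B(t,x-te)\big).
\end{equation}
In this section and the next, this pair is denoted by $(U,B)$, and $b=B-e$.

Fix $T_0<T^*$. Functions of $(T,y,s)$ are evaluated at $(\ep^2t,\ep x_h,x_d)$, for
$0\le t\le T_0\ep^{-2}$. Constants may depend on $W$ and $T_0$, but not on $\ep$.
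We write $f=\OO(\ep^k)$ if $f=\ep^kF_\ep(\ep^2t,\ep x_h,x_d)$, where $F_\ep$ is
bounded in $L^\infty(0,T_0;H^m)$ for every $m$ as $\ep\to0$. In that case
\begin{equation}\label{orders}
\|f\|_{W^{m,\infty}}\le C_m\ep^k,\qquad \|f\|_{H^m}\le C_m\ep^{k-n/2}.
\end{equation}
Orders add under multiplication. They are preserved by $\p_d$ and $\PP$, and raised
by one by $\na_h$.

\begin{proposition}\label{approx}
For small $\ep$ there are divergence-free fields $\bar b$ and $\bar z$ with
$\p_t\bar b=\p_d\bar z$ and
\begin{equation}\label{shape}
\begin{gathered}
\bar b_h=-\ep W+\OO(\ep^{5/2}),\qquad \bar b_d=\OO(\ep^2),\qquad \bar z=\OO(\ep^3),\\
\bar b(0)=b_0^\ep+\OO(\ep^{5/2}),
\end{gathered}
\end{equation}
such that the following holds. Let $\bar B=e+\bar b$, $\bar U=\bar B+\bar z$ and
$\bar\sigma=\ep^2\tau$, and form $\bar M$, $\bar V$, $\bar R$ from $\bar B$. Then,
for some $\bar p$,
\begin{align*}
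\p_t\bar U+\bar U\cdot\na\bar U-\bar B\cdot\na\bar B+\na\bar p
-2\bar B\cdot\na(\bar\sigma\bar V)&=f_1=\OO(\ep^{9/2}),\quad\dv f_1=0,\\
\p_t\bar B+\bar U\cdot\na\bar B-\bar B\cdot\na\bar U&=f_2=\OO(\ep^{9/2}),\\
\bar M:\na\bar U-\bar\sigma&=f_3=\OO(\ep^{7/2}).
\end{align*}
\end{proposition}

The half powers come from the following property of the Leray projection. Call a
function $F(T,y,s)$ \emph{admissible} if it belongs to
$L^\infty(0,T_0;H^m\cap L^1_sH^m_y)$ for every $m$.

\begin{lemma}\label{leray}
If $F$ is admissible, then $\PP(Fe)=\OO(\ep^{1/2})$ when $F$ is scalar, and
$\QQ(F,0)=\OO(\ep^{1/2})$ when $F$ takes values in $\R^n$.
\end{lemma}

\begin{proof}
Let $(k,\xi)$ be dual to $(y,s)$. Both multipliers are bounded by
$\ep|k|(\ep^2|k|^2+\xi^2)^{-1/2}$. For $|\xi|\ge1$ this is at most $\ep|k|$. For
$|\xi|\le1$ we use
\[
\int_\R\frac{\ep^2|k|^2}{\ep^2|k|^2+\xi^2}\,d\xi=\pi\ep|k|,\qquad
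\Big\|(1+|k|)^m\sup_\xi|\widehat F|\Big\|_{L^2_k}\le C\|F\|_{L^1_sH^m_y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Define $\Psi$ by the linear problem
\[
\p_T\Psi=\na_y\dv_y\Psi+\tfrac12\na_y|W|^2+\tau W,\qquad\Psi(0)=\Psi_0 .
\]
The source is quadratic in $H^\infty$ functions, so it is admissible. The semigroup
$e^{T\na_y\dv_y}$ acts only in $y$ and is a contraction on $H^m_y$. Hence $\Psi$
and $\Psi_T$ are admissible, and $\Psi_{TT}\in C([0,T_0];H^\infty)$. Moreover
$\p_s\Psi=W$, since both solve the same linear problem. We set
\[
\Xi=-\ep\,\PP(\Psi,0),\qquad \bar b=\p_d\Xi,\qquad
\bar z=\p_t\Xi=-\ep^3\PP(\Psi_T,0).
\]
By Lemma \ref{leray}, $\Xi=-\ep(\Psi,0)+\na\vartheta$ with
$\na\vartheta=\OO(\ep^{3/2})$. Since $\dv\Xi=0$,
\begin{gather*}
\bar b_h=-\ep W+\na_h\p_d\vartheta=-\ep W+\OO(\ep^{5/2}),\qquad
\bar b_d=-\dv_h\Xi_h=\OO(\ep^2),\\
\p_d\bar b_d=-\dv_h\bar b_h=\ep^2\dv_yW+\OO(\ep^{7/2}).
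\end{gather*}
Similarly, $\bar z=\OO(\ep^3)$, $\bar z_d=\OO(\ep^{7/2})$ and
$\p_t\bar z=\OO(\ep^5)$. Also
\[
b_0^\ep=\PP b_0^\ep=\bar b(0)+\ep^2\PP\big((\dv_y\Psi_0)e\big)=\bar b(0)+\OO(\ep^{5/2}).
\]
This proves \eqref{shape}. We note that $\bar b\cdot\na$ raises orders by two, and
that
\[
\bar V_h=-\ep W+\OO(\ep^{5/2}),\qquad\bar V_d=1+\OO(\ep^2).
\]

It follows that
\begin{align*}
\bar M:\na\bar U&=\bar V_d\,\bar B\cdot\na\bar U_d+\bar V_h\cdot(\bar B\cdot\na)\bar U_h\\
&=\ep^2\dv_yW+\ep^2W\cdot W_s+\OO(\ep^{7/2}),
\end{align*}
which is the bound for $f_3$. Since $\p_t\bar b=\p_d\bar z$,
\[
f_2=\bar z\cdot\na\bar b-\bar b\cdot\na\bar z=\bar z_d\,\p_d\bar b+\OO(\ep^5)=\OO(\ep^{9/2}).
\]
Next,
\begin{equation}\label{inertia}
\p_t\bar U+\bar U\cdot\na\bar U-\bar B\cdot\na\bar B
=f_2+\p_t\bar z+(\bar U+\bar B)\cdot\na\bar z=2\p_d\bar z+\OO(\ep^{9/2}).
\end{equation}
Let $\Pi=\bar\sigma\bar B_d\bar V_d=\ep^2\tau+\OO(\ep^4)$. The components of the
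viscous force are
\begin{align*}
\bar B\cdot\na(\bar\sigma\bar V_h)&=-\ep^3\p_s(\tau W)+\OO(\ep^{9/2}),\\
\bar B\cdot\na(\bar\sigma\bar V_d)&=\p_d\Pi+\dv_h(\bar\sigma\bar V_d\bar b_h)
=\p_d\Pi-\ep^4\dv_y(\tau W)+\OO(\ep^{11/2}).
\end{align*}
Since $\na_h\Pi=\ep^3\na_y\tau+\OO(\ep^5)$, the reduced system \eqref{red} gives
\[
\bar B\cdot\na(\bar\sigma\bar V)=\na\Pi-\ep^3(W_T,0)-\ep^4\dv_y(\tau W)\,e+\OO(\ep^{9/2}).
\]
The function $\dv_y(\tau W)$ is admissible, and $\p_d\bar z=-\ep^3\PP(W_T,0)$. By
Lemma \ref{leray},
\[
\PP\big(\bar B\cdot\na(\bar\sigma\bar V)\big)=\p_d\bar z+\OO(\ep^{9/2}).
\]
We choose $\bar p$ so that $f_1=\PP f_1$. The last identity and \eqref{inertia}
then give $f_1=\OO(\ep^{9/2})$.
\end{proof}

\section{Estimate for the error}\label{sec5}

This section proves \eqref{limit}. Let $(U,B)$ be obtained by \eqref{frame} from a
$K$-bounded solution on $[0,T_0\ep^{-2}]$ with $u(0)=b(0)=b_0^\ep$. We write
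$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^d)$, and
set
\[
\tu=U-\bar U,\quad\tb=B-\bar B,\quad\zeta=(\tu,\tb),\quad
\tilde\sigma=\sigma-\bar\sigma,\quad\tilde p=p-\bar p,\quad\gamma=\frac{5-n}2 .
\]

\begin{proposition}\label{error}
There are $C,\ep_0>0$, depending only on $W$, $T_0$ and $K$, such that
$\|\zeta(t)\|\le C\ep^\gamma$ for $\ep\le\ep_0$ and $0\le t\le T_0\ep^{-2}$. As a
consequence, \eqref{limit} holds.
\end{proposition}

The proof is a bootstrap argument based on the ansatz
\begin{equation}\label{ansatz}
\|\zeta(t)\|_{W^{1,\infty}}\le\ep .
\end{equation}
We assume \eqref{ansatz} in the three lemmas below. It implies
$\|(U-e,b)\|_{W^{1,\infty}}\le C\ep$. We introduce
\begin{gather*}
D_t=\p_t+U\cdot\na,\qquad \rho=\tu_d-\tb_d,\qquad
\Theta=\sigma V-\bar\sigma\bar V=\tilde\sigma V+\bar\sigma(V-\bar V),\\
\Lambda=\|\zeta\|+\ep^\gamma,\qquad A=\|\tilde\sigma\|+\ep\Lambda .
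\end{gather*}
By \eqref{orders}, $\|f_1\|+\|f_2\|\le C\ep^{\gamma+2}$ and
$\|f_3\|\le C\ep^{\gamma+1}$. Subtracting the equations gives
\begin{align*}
D_t\tu-\p_B\tb+\na\tilde p&=2\p_B\Theta-\tu\cdot\na\bar U+\tb\cdot\na\bar B
+2\tb\cdot\na(\bar\sigma\bar V)-f_1,\\
D_t\tb-\p_B\tu&=-\tu\cdot\na\bar B+\tb\cdot\na\bar U-f_2 .
\end{align*}
The functions $\na_h\bar b$, $\na\bar z$ and $\na(\bar\sigma\bar V)$ are all
$\OO(\ep^2)$. Therefore
\begin{equation}\label{diff}
\begin{cases}
D_t\tu-\p_B\tb+\na\tilde p=2\p_B\Theta-\rho\,\p_d\bar b+G_1,\\
D_t\tb-\p_B\tu=-\rho\,\p_d\bar b+G_2,
\end{cases}
\quad\|G_1\|+\|G_2\|\le C\ep^2\Lambda .
\end{equation}
In addition, $V\cdot\p_B\tu=\tilde\sigma-f_3-(M-\bar M):\na\bar U$, so that
\begin{equation}\label{strain}
\|V\cdot\p_B\tu-\tilde\sigma\|\le C\ep\Lambda,\qquad\|\Theta\|\le CA .
\end{equation}

The difficult term in \eqref{diff} is $\rho\,\p_d\bar b$, whose coefficient is of
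size $\ep$ and not $\ep^2$. This coefficient is localized in $x_d$. To be precise,
let
\[
\omega(x_d)=\ep^{-1}\sup_{t,\,x_h}|\p_d\bar b(t,x_h,x_d)|,\qquad
\Phi(x_d)=\int_{x_d}^\infty\omega(s)^2\,ds .
\]
We have $\p_d\bar b=\OO(\ep)$ and $\p_t\p_d\bar b=\OO(\ep^3)$. Sobolev embedding in
$(T,y)$ shows that $\omega$ is bounded in $L^2(\R)\cap L^\infty(\R)$, uniformly in
$\ep$. In particular $0\le\Phi\le C$.

The first lemma is the basic energy estimate.

\begin{lemma}\label{lemA}
Let $E_1=\frac12\|\zeta\|^2+\int\bar\sigma\bar R\tb\cdot\tb\,dx$. Then
\[
\frac{dE_1}{dt}+\|\tilde\sigma\|^2\le C\ep\Lambda\|\omega\rho\|+C\ep^2\Lambda^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{diff},
\[
\frac12\frac d{dt}\|\zeta\|^2\le I_1+I_2+C\ep\Lambda\|\omega\rho\|+C\ep^2\Lambda^2,
\]
where
\[
I_1=-2\int\tilde\sigma\,V\cdot\p_B\tu\,dx,\qquad
I_2=-2\int\bar\sigma(V-\bar V)\cdot\p_B\tu\,dx .
\]
By \eqref{strain}, $I_1\le-\|\tilde\sigma\|^2+C\ep^2\Lambda^2$. In $I_2$ we write
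$V-\bar V=\bar R\tb+O(|\tb|^2)$. By \eqref{ansatz}, the quadratic remainder
contributes at most $C\ep^2\Lambda^2$. By \eqref{diff},
$\|\p_B\tu-D_t\tb\|\le C\ep\Lambda$. Since $\bar R$ is symmetric and
$|D_t(\bar\sigma\bar R)|\le C\ep^2$, we obtain
\[
I_2\le-2\int\bar\sigma\bar R\tb\cdot D_t\tb\,dx+C\ep^2\Lambda^2
\le-\frac d{dt}\int\bar\sigma\bar R\tb\cdot\tb\,dx+C\ep^2\Lambda^2.\qedhere
\]
\end{proof}

The second lemma shows that the parallel components solve a one-dimensional wave
system along the field lines. Up to a small remainder, the pressure acts as a
derivative along these lines.

\begin{lemma}\label{lemB}
There are functions $F$, $G_3$, $G_4$ with $\|F\|\le CA$ and
$\|G_3\|+\|G_4\|\le C\ep A$ such that
\begin{equation}\label{wave}
D_t\tu_d-\p_B\tb_d=\p_BF+G_3,\qquad D_t\tb_d-\p_B\tu_d=G_4 .
\end{equation}
\end{lemma}

\begin{proof}
We take the last components in \eqref{diff}. Since $\p_d\bar b_d=\OO(\ep^2)$, only
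$\p_d\tilde p$ requires attention. We have
\[
p=\Delta^{-1}\dv\dv\big(2\sigma M+b\otimes b-(U-e)\otimes(U-e)\big).
\]
The same formula holds for $\bar p$, because $\dv f_1=0$. Hence
$\|\tilde p\|\le CA$.

Next we apply $\QQ$ to the first equation of \eqref{diff}. All the fields are
divergence-free, so $\QQ(U\cdot\na\tu)=\QQ(\tu\cdot\na U)$ and
$\QQ(B\cdot\na\tb)=\QQ(\tb\cdot\na B)$. By \eqref{calderon},
$\|[\QQ,\p_B]\Theta\|\le C\ep\|\Theta\|$. It follows that
\[
\na\tilde p=2\p_B\QQ\Theta+G_5,\qquad\|G_5\|\le CA .
\]
Consequently
\[
\p_d\tilde p=\p_B\tilde p-b\cdot\na\tilde p
=\p_B(\tilde p-2b\cdot\QQ\Theta)+2\p_Bb\cdot\QQ\Theta-b\cdot G_5 .
\]
The last two terms have norm at most $C\ep A$. This proves \eqref{wave} with
$F=2\Theta_d-\tilde p+2b\cdot\QQ\Theta$.
\end{proof}

The field $B$ is bounded, Lipschitz and divergence-free. Thus $\p_B$ is the
skew-adjoint generator of a unitary group on $L^2$, and $S=(1+\p_B)^{-1}$ satisfies
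\[
\|S\|_{L^2\to L^2}\le1,\qquad\|\p_BS\|_{L^2\to L^2}\le1,\qquad S+\p_BS=I .
\]
By the induction equation, the flow of $U$ carries $B(0)$ to $B(t)$. Composition
with this flow is a unitary map, which conjugates $\p_{B(t)}$ to $\p_{B(0)}$ and
$D_t$ to $\p_t$. Hence $D_t$ commutes with $S$ and with $\p_BS$. The third lemma
uses this to extract dissipation from \eqref{wave}.

\begin{lemma}\label{lemC}
Let $E_2=-(S\tu_d,\p_BS\tb_d)$ and $E_3=\int\Phi\,(S\rho)^2\,dx$. Then
\begin{align}
\frac{dE_2}{dt}+\frac12\|\p_BS\tb_d\|^2&\le CA^2,\label{E2}\\
\frac{dE_3}{dt}+\|\omega S\rho\|^2&\le CA^2+C\|\p_BS\tb_d\|^2,\label{E3}\\
\|\omega\rho\|&\le\|\omega S\rho\|+C\|\p_BS\tb_d\|+CA .\label{rho}
\end{align}
\end{lemma}

\begin{proof}
We write $\tu_d=V\cdot\tu+(e-V)\cdot\tu$. Then
\[
\p_BS\tu_d=S\big(V\cdot\p_B\tu+\p_BV\cdot\tu\big)+\p_BS\big((e-V)\cdot\tu\big),
\]
and \eqref{strain} gives
\begin{equation}\label{Pu}
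\|\p_BS\tu_d\|\le CA,\qquad\|\p_BS\rho\|\le\|\p_BS\tb_d\|+CA .
\end{equation}
Since $\rho=S\rho+\p_BS\rho$ and $\omega$ is bounded, \eqref{rho} follows.

By \eqref{wave},
\[
-\frac{dE_2}{dt}=\|\p_BS\tb_d\|^2+(\p_BSF+SG_3,\p_BS\tb_d)
-(\p_BS\tu_d,\p_BS\tu_d+SG_4).
\]
Lemma \ref{lemB} and \eqref{Pu} now give \eqref{E2}.

Finally, \eqref{wave} implies $(D_t+\p_B)S\rho=\p_BSF+S(G_3-G_4)$. Since
$\Phi'=-\omega^2$, integration by parts yields
\begin{align*}
&\frac{dE_3}{dt}+\int(U_d+B_d)\,\omega^2(S\rho)^2\,dx\\
&\qquad=-2\int SF\,\big(\Phi\,\p_BS\rho-B_d\,\omega^2S\rho\big)\,dx
+2\int\Phi\,S\rho\;S(G_3-G_4)\,dx\\
&\qquad\le CA\big(\|\p_BS\rho\|+\|\omega S\rho\|\big)+C\ep\Lambda A .
\end{align*}
For small $\ep$ we have $U_d+B_d\ge\frac32$. As $\ep\Lambda\le A$, \eqref{Pu} and
Young's inequality give \eqref{E3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
Let $E=E_1+\lambda E_2+\lambda^2E_3$ with $0<\lambda<1$. Under \eqref{ansatz},
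Lemmas \ref{lemA} and \ref{lemC} give
\begin{align*}
&\frac{dE}{dt}+\|\tilde\sigma\|^2+\frac\lambda2\|\p_BS\tb_d\|^2+\lambda^2\|\omega S\rho\|^2\\
&\quad\le C\lambda\|\tilde\sigma\|^2+C\lambda^2\|\p_BS\tb_d\|^2
+C\ep\Lambda\big(\|\omega S\rho\|+\|\p_BS\tb_d\|+\|\tilde\sigma\|\big)+C\ep^2\Lambda^2 .
\end{align*}
We fix $\lambda$ small, independently of $\ep$. Then $E$ is comparable to
$\|\zeta\|^2$ for small $\ep$, and Young's inequality yields
\[
\frac{dE}{dt}\le C\ep^2\big(E+\ep^{2\gamma}\big).
\]
By \eqref{shape} and \eqref{orders}, $\|\zeta(0)\|\le C\ep^\gamma$. Hence
$\|\zeta(t)\|\le C\ep^\gamma$ for $t\le T_0\ep^{-2}$, as long as \eqref{ansatz}
holds.

We also have $\|\zeta\|_{H^8}\le K+C$. By \eqref{GN},
\[
\|\zeta\|_{W^{1,\infty}}\le C\ep^{\gamma(14-d)/16}.
\]
The exponent equals $33/32$ when $d=3$ and $3/2$ when $d=2$. For small $\ep$ this
shows that \eqref{ansatz} holds at $t=0$, and it improves \eqref{ansatz} by a
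factor of two. By continuity, the estimate holds on all of $[0,T_0\ep^{-2}]$.

It remains to prove \eqref{limit}. Let
$W^\ep(y,s)=-\ep^{-1}b_h(T_0\ep^{-2},y/\ep,s)$. By \eqref{shape} and the bound just
proved,
\[
\|W^\ep-W(T_0)\|_{L^2}\le C\ep^{n/2-1+\gamma}=C\ep^{3/2}.
\]
On the other hand, a change of variables gives
\[
\|W^\ep\|_{L^2_yH^8_s}\le\ep^{(d-3)/2}\|b(T_0\ep^{-2})\|_{H^8}.
\]
The change of frame \eqref{frame} does not affect the last norm. Weak lower
semicontinuity in $L^2_yH^8_s$ now gives \eqref{limit}.
\end{proof}

\end{document}
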